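\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\sF}{\mathcal F}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\hX}{\hat X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Nash systems and games with controlled volatility]{On fully nonlinear Nash systems and stochastic differential games with controlled volatility}
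\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that non-degenerate $n$-player stochastic differential games, in which all players may control both drift and volatility, have subgame perfect $\eps$-equilibria for every $\eps>0$. The data are bounded and Lipschitz, and the static games defined by the Hamiltonians are assumed to have equilibria, as is always the case for mixed extensions of finite action sets. There is no restriction on the dimension or the horizon, and no monotonicity, separability or smallness condition. The strategies are feedback functions of a single auxiliary process, which coincides with the state as long as nobody deviates. In dimension one, and in any dimension under a Cordes-type condition, they can be taken Markovian. The associated fully nonlinear Nash system need not be parabolic, and may have no classical solution on any time interval. We show that it can nevertheless be solved up to an arbitrarily small error, outside a set of arbitrarily small measure.
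\end{abstract}

\maketitle

\section{Introduction}

This paper is about the system
\begin{align}\label{pde}
\begin{cases}
\partial_t u^i+h^i(t,x,Du^i,D^2u^i,\mu)=0,\qquad (t,x)\in(0,T)\times\R^d,\\[2pt]
\mu_i(t,x)\text{ maximizes }\beta\mapsto h^i\big(t,x,Du^i,D^2u^i,(\beta,\mu_{-i}(t,x))\big)\text{ over }A_i,\\[2pt]
u^i(T,x)=g^i(x),
\end{cases}
\end{align}
where $i=1,\dots,n$ and
\[
h^i(t,x,p,M,\alpha)=\tr\big(a(t,x,\alpha)M\big)+b(t,x,\alpha)\cdot p+f^i(t,x,\alpha),\qquad a=\tfrac12\sigma\sigma^T .
\]
The unknowns are a map $u$ with values in $\R^n$ and a map $\mu$ with values in the set $A=A_1\times\dots\times A_n$ of action profiles. This is the Nash system of the game in which player $i$ chooses an $A_i$-valued process, the resulting profile $\alpha$ drives the state
\begin{align}\label{state}
dX_s=b(s,X_s,\alpha_s)\,ds+\sigma(s,X_s,\alpha_s)\,dB_s,\qquad X_t=x,
\end{align}
and player $i$ wishes to maximize
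\begin{align}\label{payoff}
\bE\Big[g^i(X_T)+\int_t^T f^i(s,X_s,\alpha_s)\,ds\Big].
\end{align}
A smooth solution of \eqref{pde} provides a Markov perfect equilibrium, that is, a feedback which is a Nash equilibrium from every initial position.

If $\sigma$ does not depend on $\alpha$, eliminating $\mu$ turns \eqref{pde} into a semilinear parabolic system with diagonal principal part. If it does, then $\mu$ is a function of all the Hessians $D^2u^1,\dots,D^2u^n$, and the system is fully nonlinear and strongly coupled. It can be backward parabolic even when $\sigma$ is uniformly non-degenerate and the payoffs are strictly concave in each player's own action; see Proposition \ref{prop.example}. Our aim is to show that non-degeneracy still leads to a general existence theory for the game.

\subsection{Related literature and motivation}

For uncontrolled volatility the PDE approach goes back to Friedman \cite{Fri}. Borkar and Ghosh \cite{BG} treated relaxed controls with additive data. Bensoussan and Frehse \cite{BF} and Xing and \v Zitkovi\'c \cite{XZ} treated Hamiltonians of quadratic growth. Jackson \cite{Jac} extended the quadratic theory to diffusion coefficients depending on $u$. With controlled volatility as one motivation, he also solved a one-dimensional system whose diffusion coefficient depends on $Du$, and suggested that non-degeneracy might replace the monotonicity conditions usually imposed on the forward-backward SDEs of such problems. We follow up this suggestion for the games themselves, in closed loop. From \cite{Del,Jac} we take the principle of relying only on estimates which ignore the regularity of the diffusion coefficient.

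For controlled volatility, the two-player zero-sum game is governed by a scalar equation with a comparison principle, and it has a value by the work of Fleming and Souganidis \cite{FS}. In the nonzero-sum case, the result closest to ours is due to Buckdahn, Cardaliaguet and Rainer \cite{BCR}. For two players who observe each other's controls, and without non-degeneracy, they construct $\eps$-Nash equilibria from a given initial position. These are enforced by threats which the players need not be willing to carry out, so they are not in general subgame perfect. Hubert \cite{Hub} relates equilibria with controlled volatility to systems of second-order BSDEs. Limits of $\eps$-equilibria are the basic solution concept in \cite{BCR}, and also in the theory of set values of Feinstein, Rudloff and Zhang \cite{FRZ}. We know of no earlier general existence theorem for subgame perfect or Markov perfect equilibria, exact or approximate, in nonzero-sum games with controlled volatility. That a Nash system can be ill-posed is familiar from deterministic games; see Bressan and Shen \cite{BS}.

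Two further ideas are borrowed. The first is that solutions of uniformly parabolic equations with measurable coefficients have second-order expansions off small sets. This comes from the $W^{2,\eps}$ estimates of Lin \cite{Lin} and Wang \cite{Wang}, and was exploited for approximation schemes by Caffarelli and Souganidis \cite{CS}. The second is to play according to an auxiliary process which shadows the state. This is the ``control with a guide'' of Krasovskii and Subbotin \cite{KrS}, which Averboukh \cite{Ave} applied to deterministic nonzero-sum games.

\subsection{Our results}

Every feedback $\mu$ has a payoff function $u_\mu$, which solves the first and third lines of \eqref{pde}. We measure the failure of the second line by a function $r_\mu\ge0$, the regret. Our basic result, Theorem \ref{thm.pde}, is that the regret can be made arbitrarily small in measure. Its proof uses an explicit scheme running backward from $T$, whose mesh is chosen anew in each region and at each step according to the regularity which the solution happens to have there. The Nash system is never linearized, so its instability plays no role.

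Smallness in measure does not by itself produce an equilibrium. On the exceptional set the regret may be as large as $|D^2u_\mu|$, and in general only a small power of this quantity is controlled in $L^1$. Moreover, changing a diffusion coefficient on a very small set can change the solution by a large amount \cite{Nad}. We remove the incentive to deviate on the exceptional set by means of a guide which disregards changes of volatility made there. This gives subgame perfect $\eps$-equilibria (Theorem \ref{thm.spe}). The construction never has to identify a deviating player. When an $L^2$ bound on the Hessian is available, the guide can be dispensed with (Theorem \ref{thm.mpe}). Table \ref{table} lists the results.

\begin{table}[ht]
\caption{Results for \eqref{pde} and the game \eqref{state}--\eqref{payoff}}\label{table}
\small
\begin{tabular}{l|l|l}
\textbf{Hypotheses}&\textbf{Conclusion}&\textbf{Statement}\\ \hline
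\ref{hyp.data}, \ref{hyp.nash}& regret is small in measure& Theorem \ref{thm.pde}\\
\ref{hyp.data}, \ref{hyp.nash}& subgame perfect $\eps$-equilibria exist& Theorem \ref{thm.spe}\\
the same and \ref{hyp.obs}& only the state needs to be observed& Theorem \ref{thm.spe}\\
\ref{hyp.data}, \ref{hyp.nash}, \ref{hyp.cordes}& Markov perfect $\eps$-equilibria exist& Theorem \ref{thm.mpe}\\
an example satisfying all four& no classical solution exists& Proposition \ref{prop.example}
\end{tabular}
\end{table}

\begin{remark}
Our equilibria are approximate. By Proposition \ref{prop.example}, one cannot take $\eps=0$ in Theorem \ref{thm.mpe}. We do not decide whether exact equilibria exist in larger classes of strategies, or whether Theorem \ref{thm.mpe} remains true without \ref{hyp.cordes}.
\end{remark}

\subsection{Organization of the paper}

Section \ref{sec.results} contains the hypotheses and the precise statements. Section \ref{sec.prelim} collects estimates which hold uniformly over all feedbacks. The results on the Nash system are proved in Section \ref{sec.pde}, and those on the game in Section \ref{sec.game}.

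\subsection{Notation and conventions}

We work on any filtered probability space $(\Omega,\sF,(\sF_s),\bP)$ which satisfies the usual conditions and carries a $d$-dimensional $(\sF_s)$-Brownian motion $B$. The filtration may be larger than that of $B$. Consequently, progressively measurable deviations include all randomized deviations, and all closed-loop deviations for which the state equation has a weak solution.

We write $\bS^d$ for the symmetric $d\times d$ matrices, and $|\cdot|$ for Euclidean norms, Hilbert--Schmidt norms and Lebesgue measure. The profile obtained from $\alpha$ by replacing $\alpha_i$ with $\beta$ is $(\beta,\alpha_{-i})$. H\"older spaces on $[0,T]\times\R^d$ are parabolic, with time having weight two. Cubes are closed, and $\lambda q$ is the cube concentric with $q$ whose side is $\lambda$ times as long. A \emph{unit cube} is a set $Q=k+[0,1]^d$ with $k\in\Z^d$. For a function $F$ on $[0,T]\times\R^d$ and a subset $E$ of this strip, we put
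\[
\|F\|_{(s)}=\sup_Q\|F\|_{L^s([0,T]\times Q)},\qquad [E]=\sup_Q|E\cap([0,T]\times Q)|,
\]
with suprema over unit cubes. Constants $C$ depend only on $n,d,T$ and the data, and never on a feedback. Constants $C_K$ may depend in addition on a parameter $K$.

\section{Assumptions and main results}\label{sec.results}

\subsection{Assumptions}

The following hypothesis is in force throughout.
\begin{equation}\label{hyp.data}\tag{$H_{\mathrm{Data}}$}
\begin{cases}
\text{Each $A_i$ is a non-empty compact convex subset of a Euclidean space.}\\
\text{The maps $b,\sigma,f$ are bounded and Lipschitz on $[0,T]\times\R^d\times A$.}\\
\text{The matrix $\sigma$ is symmetric, and $\sigma\ge c_\sigma I$ for some $c_\sigma>0$.}\\
\text{The map $g$ is bounded, with bounded derivatives up to order three.}
\end{cases}
\end{equation}
For $p\in(\R^d)^n$, $M\in(\bS^d)^n$ and $\alpha\in A$, define the \textbf{regret}
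\[
r(t,x,p,M,\alpha)=\max_{i}\max_{\beta\in A_i}\Big(h^i\big(t,x,p^i,M^i,(\beta,\alpha_{-i})\big)-h^i(t,x,p^i,M^i,\alpha)\Big)\ge0 .
\]
It satisfies $r\le C(1+|p|+|M|)$ and
\begin{multline}\label{rlip}
|r(t,x,p,M,\alpha)-r(t',x',p',M',\alpha)|\\
\le C\big(|p-p'|+|M-M'|\big)+C(1+|p|+|M|)\big(|t-t'|+|x-x'|\big).
\end{multline}
Our second hypothesis is the usual Nash--Isaacs condition, which says that the second line of \eqref{pde} can be solved pointwise.
\begin{equation}\label{hyp.nash}\tag{$H_{\mathrm{Nash}}$}
\text{For each $(t,x,p,M)$ there is $\alpha\in A$ with $r(t,x,p,M,\alpha)=0$.}
\end{equation}

\begin{remark}
We require neither uniqueness of $\alpha$ nor a continuous selection. By Kakutani's theorem, \ref{hyp.nash} holds if each $h^i$ is quasi-concave in $\alpha_i$. In particular it holds for the mixed extension of any game with finitely many actions. There each $A_i$ is a simplex, the maps $a,b,f$ are multilinear in $\alpha$, and $\sigma=(2a)^{1/2}$ is Lipschitz by non-degeneracy.
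\end{remark}

The last two hypotheses serve only to reduce the information which the players need. The first says that what the volatility reveals about the actions does not depend on the position of the state.
\begin{equation}\label{hyp.obs}\tag{$H_{\mathrm{Obs}}$}
\text{If $a(t,x,\alpha)=a(t,x,\alpha')$, then $a(t,y,\alpha)=a(t,y,\alpha')$ for all $y$.}
\end{equation}
For instance, this holds if $a=\sigma_0(t,x)a_1(t,\alpha)\sigma_0(t,x)^T$. It also holds if $a(t,x,\cdot)$ depends injectively on a fixed group of coordinates of $\alpha$, and not at all on the others. The second hypothesis is of Cordes--Campanato type.
\begin{equation}\label{hyp.cordes}\tag{$H_{\mathrm{C}}$}
\begin{cases}
\text{There is $\kappa<1$ such that for each $(t,x)$ one can find $a_0$ in the convex hull}\\
\text{of $a(t,x,A)$ and a linear map $\Lambda:\bS^d\to\bS^d$ satisfying}\\
\quad 1)\ \ |\tr((a(t,x,\alpha)-a_0)M)|\le|\Lambda M|\quad\text{for all $\alpha\in A$, $M\in\bS^d$},\\
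\quad 2)\ \ |\Lambda(\xi\otimes\xi)|\le\kappa\,\xi\cdot a_0\xi\quad\text{for all $\xi\in\R^d$}.
\end{cases}
\end{equation}

\begin{remark}\label{rmk.cordes}
Suppose that the convex hull of each set $a(t,x,A)$ is a segment, with endpoints $a_\pm$. Then \ref{hyp.cordes} holds with $a_0=\frac12(a_++a_-)$ and $|\Lambda M|=\frac12|\tr((a_+-a_-)M)|$, however long the segment is. This covers every game with $d=1$. In any dimension it covers $a=a_1(t,x)+\lambda(t,x,\alpha)a_2(t,x)$ with scalar $\lambda$, where the players jointly control the intensity of one source of noise. Another sufficient condition is $|a_0^{-1/2}aa_0^{-1/2}-I|\le\kappa$, with $\Lambda M=\kappa a_0^{1/2}Ma_0^{1/2}$.
\end{remark}

\subsection{Statement of the results for \texorpdfstring{\eqref{pde}}{(1.1)}}

A \textbf{feedback} is a map $\mu:[0,T]\times\R^d\to A$ which is Lipschitz on each slab $(t_{k-1},t_k)\times\R^d$ of some finite partition of $[0,T]$. Values at the times $t_k$ are irrelevant. By Schauder theory, the linear equations
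\begin{align}\label{linear}
\partial_tu^i+h^i(t,x,Du^i,D^2u^i,\mu(t,x))=0,\qquad u^i(T,\cdot)=g^i,
\end{align}
have a unique continuous solution $u_\mu$ which belongs to $C^{2,1/2}$ on each slab. It is the payoff \eqref{payoff} of the profile $\alpha_s=\mu(s,X_s)$. We set
\[
r_\mu(t,x)=r\big(t,x,Du_\mu(t,x),D^2u_\mu(t,x),\mu(t,x)\big),
\]
so that $(u_\mu,\mu)$ solves \eqref{pde} exactly when $r_\mu=0$.

\begin{theorem}\label{thm.pde}
Assume \ref{hyp.data} and \ref{hyp.nash}. For every $\eta>0$ there is a feedback $\mu$ such that
\[
\big[\{r_\mu>\eta\}\big]\le\eta .
\]
\end{theorem}

The next example satisfies all four hypotheses, and each of its static games has a unique equilibrium, in strictly dominant actions.

\begin{proposition}\label{prop.example}
Let $d=1$, $n=2$, $A_1=A_2=[-1,1]$, $b=0$, and
\[
a=3+\alpha_1+\alpha_2,\qquad f^i=-\tfrac12\alpha_i^2+\tfrac12\alpha_j^2+4\alpha_j\quad(j\ne i).
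\]
Let $g^2=0$, and let $g^1\in C_c^\infty(\R)$ be non-zero with $|D^2g^1|<1$. Then for no $t_0<T$ does \eqref{pde} have a solution with $u\in C^{1,2}([t_0,T]\times\R)$. Moreover, no feedback is a Nash equilibrium from every initial position.
\end{proposition}

\subsection{Application to the game}

\begin{definition}\label{def.guide}
A \textbf{guided profile} consists of a feedback $\mu$, a function $\chi:[0,T]\times\R^d\to[0,1]$ which is Lipschitz on the same slabs, and a number $\rho>0$. Put
\[
\hat\sigma(s,y,\alpha)=\Big((1-\chi(s,y))\,\sigma^2(s,y,\alpha)+\chi(s,y)\,\sigma^2(s,y,\mu(s,y))\Big)^{1/2}.
\]
The \textbf{guide} is the right-continuous process $\hX$ which follows
\begin{align}\label{guide}
d\hX_s=\hat\sigma(s,\hX_s,\alpha_s)\,\sigma^{-1}(s,X_s,\alpha_s)\,dX_s
\end{align}
and is reset to $X_s$ whenever its distance from $X_s$ reaches $\rho$. Here $\alpha$ is the profile actually played. The strategy of player $i$ is to play $\mu_i(s,\hX_s)$.
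\end{definition}

Suppose that some of the players use arbitrary progressively measurable controls and the others follow the guided profile. Between resets, \eqref{state} and \eqref{guide} then form an SDE for $(X,\hX)$ with bounded Lipschitz coefficients. Resets cannot accumulate, since $\hX-X$ has to travel the distance $\rho$ between two of them. Hence there is a unique strong solution. If $\hX$ and $X$ start from the same point and nobody deviates, uniqueness gives $\hX=X$, so the players simply use the feedback $\mu$.

Every history leads to a position $(t,x,\hat x)$ with $|x-\hat x|<\rho$, and the continuation depends only on this position. Let $J^i(t,x,\hat x)$ be the payoff \eqref{payoff} from there when everybody follows the profile. Let $J^i(t,x,\hat x;\beta)$ be the payoff when player $i$ alone switches to a progressively measurable $A_i$-valued process $\beta$. The profile is a \textbf{subgame perfect $\eps$-equilibrium} if
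\[
J^i(t,x,\hat x;\beta)\le J^i(t,x,\hat x)+\eps\quad\text{for all $i$, $\beta$, $t$ and all $x,\hat x$ with $|x-\hat x|<\rho$.}
\]

\begin{theorem}\label{thm.spe}
Assume \ref{hyp.data} and \ref{hyp.nash}. For every $\eps>0$ there is a guided profile $(\mu,\chi,\rho)$ with $\rho\le\eps$ which is a subgame perfect $\eps$-equilibrium.

If \ref{hyp.obs} holds as well, then \eqref{guide} can be written in terms of $X$ and its quadratic variation alone. In particular, whatever controls are used, the guide is adapted to the augmented filtration of the state.
\end{theorem}

Without \ref{hyp.obs}, the players compute the guide from the state and the past actions; actions are observed in \cite{BCR} too.

A feedback $\mu$ is a \textbf{Markov perfect $\eps$-equilibrium} if the following holds for all $i$, all $(t,x)$ and all progressively measurable $A_i$-valued $\beta$: the payoff of player $i$ under $\alpha_s=(\beta_s,\mu_{-i}(s,X_s))$ is at most $u^i_\mu(t,x)+\eps$.

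\begin{theorem}\label{thm.mpe}
Assume \ref{hyp.data}, \ref{hyp.nash} and \ref{hyp.cordes}; the last condition is automatic if $d=1$. Then for every $\eps>0$ there is a Markov perfect $\eps$-equilibrium.
\end{theorem}

\begin{remark}
In both theorems the equilibrium payoff from $(t,x)$ is $u_\mu(t,x)$. By Lemma \ref{lem.holder} below, these functions converge locally uniformly along a sequence $\eps\to0$. The game therefore has a H\"older continuous field of limiting subgame perfect equilibrium payoffs.
\end{remark}

\section{Preliminaries}\label{sec.prelim}

\subsection{Estimates which do not depend on the feedback}

We begin with the Krylov--Safonov estimate \cite{KS}, in its form up to the terminal time; see \cite[Chapter VII]{Lie}.

\begin{lemma}\label{lem.holder}
There are $\gamma\in(0,1)$ and $C_0$ such that $\|u_\mu\|_{C^{0,\gamma}([0,T]\times\R^d)}\le C_0$ for every feedback $\mu$. The same bound holds for any solution of \eqref{linear} with merely measurable $\mu$, provided $u,\partial_tu,Du,D^2u$ are bounded.
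\end{lemma}

\begin{lemma}\label{lem.krylov}
Let $\xi$ be an It\^o process in $\R^d$ with bounded drift and bounded, uniformly non-degenerate diffusion matrix. For every Borel set $E$ and stopping time $\tau\le T$,
\[
\bE\Big[\int_\tau^T1_E(s,\xi_s)\,ds\,\Big|\,\sF_\tau\Big]\le C[E]^{1/(d+1)},
\]
where $C$ depends only on $d$, $T$ and the bounds on the coefficients.
\end{lemma}

\begin{proof}
If the integral is stopped when $\xi$ leaves the unit ball centered at $\xi_\tau$, this is Krylov's estimate \cite[Section 2.2]{Kry}. Sum over successive exits from such balls. The conditional expectation of their number is bounded, because the coefficients are.
\end{proof}

For $\phi:\R^d\to\R^n$ and $K\ge1$, let $G_K(\phi)$ be the set of points $x$ for which there is a linear map $p$ with
\begin{align}\label{touch}
|\phi(y)-\phi(x)-p(y-x)|\le K|y-x|^2\quad\text{for all }y\in\R^d .
\end{align}
If $|\phi|\le C_0$, then necessarily $|p|\le C_K$. It follows that if $\phi_k\to\phi$ locally uniformly, with $\phi_k$ continuous and $|\phi_k|\le C_0$, and if $x_k\in G_K(\phi_k)$ converge to $x$, then $x\in G_K(\phi)$.

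\begin{lemma}\label{lem.wang}
For every $\eta>0$ there is $K\ge1$ such that, for every feedback $\mu$ and every unit cube $Q$,
\[
\big|\{t\in[0,T]:\ |Q\setminus G_K(u_\mu(t,\cdot))|>\eta\}\big|\le\eta .
\]
\end{lemma}

\begin{proof}
We use the parabolic $W^{2,\eps}$ estimate (\cite[Section 4]{Wang}; see also \cite[Section 3]{Dan}) in the following form. Suppose that $|w|\le1$ and $\partial_tw+\tr(\tilde aD^2w)\le0$ in $(0,1)\times B_1$, where $\tilde a$ is measurable and uniformly elliptic. Consider the points $(t,z)\in(\frac14,\frac12)\times B_{1/2}$ at which $w(t,\cdot)$ cannot be touched from below in $B_1$ by a concave paraboloid of opening $K$. They form a set of measure at most $CK^{-c}$, where $c,C>0$ depend only on the dimension and the ellipticity constants.

To remove the drift, add a variable $z\in(0,3)$ and put $w_\pm=\pm z\,u^i_\mu(t,x)+C(T-t)$. With $a,b$ evaluated at $(t,x,\mu(t,x))$, we have
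\[
\partial_tw_\pm+\tr(aD_x^2w_\pm)+z\,b\cdot D_x\partial_zw_\pm+C\partial_z^2w_\pm=\mp zf^i-C\le0
\]
for large $C$, and the operator on the left is uniformly parabolic in $(x,z)$. Apply the quoted estimate to $w_\pm$ on finitely many cylinders covering $[\theta,T-\theta]\times Q\times[1,2]$, where $\theta>0$ is small. Then restrict the paraboloids to the slices on which $z$ is constant, and use Fubini's theorem. Outside a subset of $[\theta,T-\theta]\times Q$ of measure $C_\theta K^{-c}$, we obtain the inequality in \eqref{touch} for $\phi=u_\mu(t,\cdot)$, $p=Du_\mu(t,x)$ and all $y$ in a ball of fixed radius about $x$. Since $|u_\mu|\le C_0$, it holds for all $y$ once $K$ is replaced by $C_\theta K$.

Choosing first $\theta$ and then $K$, we make the set $\{(t,x)\in[0,T]\times Q:x\notin G_K(u_\mu(t,\cdot))\}$ have measure at most $\eta^2$. Chebyshev's inequality finishes the proof.
\end{proof}

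\subsection{A finite set of scales}

Fix $K\geq 1$ and $\eta\in(0,\frac14)$. For a unit cube $Q$, let
\[
\sK_Q=\big\{\phi:\R^d\to\R^n:\ \|\phi\|_{C^{0,\gamma}}\le C_0,\ \ |Q\setminus G_K(\phi)|\le\eta\big\}.
\]
Suppose that $\phi\in\sK_Q$ has a second-order expansion $P$ at a point $x\in G_K(\phi)$, meaning that $P$ is a polynomial of degree at most two and $\phi(y)-P(y)=o(|y-x|^2)$. Then \eqref{touch} gives $|DP|+|D^2P|\le K_1$ within distance $\sqrt d$ of $x$, for a constant $K_1=C_K$ which we now fix. We call a cube $q$ of side $\ell$ \textbf{$\delta$-flat} for $\phi$ if some $\R^n$-valued polynomial $P$ of degree at most two satisfies
\begin{align}\label{flat}
|\phi-P|<\delta\ell^2\quad\text{and}\quad|DP|+|D^2P|\le K_1\qquad\text{on }q .
\end{align}

\begin{lemma}\label{lem.scales}
For all $\delta,\ell_0\in(0,1)$ there is a finite set $\sL\subset(0,\ell_0]$ of powers of $2$ with the following property. For every unit cube $Q$ and every $\phi\in\sK_Q$ there is $\ell\in\sL$ such that the dyadic cubes $q\subset Q$ of side $\ell$ which are $\delta$-flat for $\phi$ and meet $G_K(\phi)$ have total measure at least $1-3\eta$.
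\end{lemma}

\begin{proof}
By translation we may fix $Q$. Let $\phi\in\sK_Q$, let $G=G_K(\phi)$, and write $p_x$ for the map in \eqref{touch}. The functions
\begin{align*}
\phi^i_-(y)&=\sup_{x\in G}\big(\phi^i(x)+p^i_x(y-x)-K|y-x|^2\big),\\
\phi^i_+(y)&=\inf_{x\in G}\big(\phi^i(x)+p^i_x(y-x)+K|y-x|^2\big)
\end{align*}
are semiconvex and semiconcave respectively. They satisfy $\phi^i_-\le\phi^i\le\phi^i_+$, with equalities on $G$. By Alexandrov's theorem both have second-order expansions almost everywhere, and at density points of $G$ the two expansions coincide. So $\phi$ has a second-order expansion at almost every point of $G$. Every sufficiently small cube containing such a point is $\delta$-flat. Hence there is a dyadic length $\ell(\phi)\le\ell_0$ for which the $\delta$-flat dyadic subcubes of $Q$ have total measure at least $1-2\eta$.

The same cubes are $\delta$-flat for all functions close enough to $\phi$ uniformly on $Q$. Moreover, $\sK_Q$ is compact for locally uniform convergence. Indeed, the Arzel\`a--Ascoli theorem applies, and if $\phi_k\to\phi$ then $G_K(\phi)\supset\limsup_kG_K(\phi_k)$, whose intersection with $Q$ has measure at least $1-\eta$. Thus finitely many lengths $\ell(\phi)$ serve for all of $\sK_Q$. Finally, for any $\phi\in\sK_Q$, the subcubes which miss $G_K(\phi)$ have total measure at most $\eta$.
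\end{proof}

\section{Proofs of the results for \texorpdfstring{\eqref{pde}}{(1.1)}}\label{sec.pde}

\subsection{One step of the scheme}

On a flat cube we let the players use, for a short time, an equilibrium of the static game determined by the approximating polynomial. The next lemma shows that the regret is then small on most of the resulting cylinder, regardless of what is played elsewhere.

\begin{lemma}\label{lem.step}
Given $K\ge1$ and $\eta\in(0,\frac14)$, there are $\theta,\delta,\ell_0\in(0,\eta]$, with $\theta$ a power of $2$, for which the following holds. Let $\mu$ be a feedback, $q$ a cube of side $\ell\le\ell_0$, and $t_0\in[\theta\ell^2,T]$. Let $\phi$ be a function with $|\phi|\le C_0$. Suppose that
\begin{enumerate}
\item $|u_\mu(t_0,\cdot)-\phi|\le\delta\ell^2$ on $\R^d$;
\item there is a point $x_0\in q\cap G_K(\phi)$, and \eqref{flat} holds for a polynomial $P$;
\item on $(t_0-\theta\ell^2,t_0)\times(1-\eta)q$, the feedback $\mu$ equals a constant $\alpha$ which satisfies $r(t_0,x_0,DP(x_0),D^2P,\alpha)=0$.
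\end{enumerate}
Then $r_\mu\le\eta$ on $(t_0-\theta\ell^2,\,t_0-\eta\theta\ell^2)\times(1-2\eta)q$.
\end{lemma}

\begin{proof}
Write $u=u_\mu$ and $I=(t_0-\theta\ell^2,t_0)$, and put
\[
c^i=h^i(t_0,x_0,DP^i(x_0),D^2P^i,\alpha),\qquad w=u-P-(t_0-t)c .
\]
Then $|c|\le C_K$, and $|w(t_0,\cdot)|\le2\delta\ell^2$ on $q$. On $I\times(1-\eta)q$ we have
\begin{align}\label{weq}
\partial_tw^i+\tr\big(a(t,x,\alpha)D^2w^i\big)+b(t,x,\alpha)\cdot Dw^i+e^i=0,
\end{align}
where $e^i=h^i(t,x,DP^i(x),D^2P^i,\alpha)-c^i$. The function $e$ has Lipschitz constant at most $C_K$, and $|e|\le C_K\ell$.

We first bound $w$ on $I\times q$. Let $X$ solve \eqref{state} under the feedback $\mu$, starting from $(t,y)\in I\times q$. Let $L$ be the affine function which approximates $\phi$ at $x_0$ as in \eqref{touch}. The coefficients are bounded, so $|\bE[X_{t_0}]-y|\le C\ell^2$ and $\bE|X_{t_0}-x_0|^2\le C\ell^2$. Since $u(t,y)=\bE[u(t_0,X_{t_0})+\int_t^{t_0}f\,ds]$, we get
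\[
|u(t,y)-L(y)|\le\delta\ell^2+K\,\bE|X_{t_0}-x_0|^2+C_K|\bE[X_{t_0}]-y|+C\ell^2\le C_K\ell^2 .
\]
Also $|P-L|\le C_K\ell^2$ on $q$. Therefore $|w|\le C_K\ell^2$ on $I\times q$.

Now let $y\in(1-\frac32\eta)q$. To leave $(1-\eta)q$, the process has to travel a distance $\eta\ell/4$. By the fourth moment bound, this happens before $t_0$ with probability at most $C\theta^2\eta^{-4}$. Applying It\^o's formula and \eqref{weq} up to the exit time gives
\[
|w|\le C_K\ell^2\big(\delta+\theta^2\eta^{-4}+\ell\big)\qquad\text{on }I\times(1-\tfrac32\eta)q .
\]

Finally, let $(t,y)$ belong to the set in the conclusion, and let $R=\eta\sqrt\theta\,\ell/4$. The cylinder $[t,t+R^2)\times B_R(y)$ lies in $I\times(1-\frac32\eta)q$. Because $\alpha$ is constant, the Lipschitz constants of the coefficients of \eqref{weq} depend only on the data. The interior Schauder estimate \cite[Chapter IV]{Lie} yields
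\begin{align*}
|Dw(t,y)|+|D^2w(t,y)|&\le C\big(R^{-2}\sup|w|+\sup|e|+R\operatorname{Lip}(e)\big)\\
&\le C_K\Big(\frac{\theta}{\eta^6}+\frac{\delta+\ell}{\eta^2\theta}\Big),
\end{align*}
with suprema over that cylinder. By \eqref{rlip} and the choice of $\alpha$, the same bound holds for $r_\mu(t,y)$, with a larger $C_K$. It remains to choose first $\theta$, and then $\delta$ and $\ell_0$.
\end{proof}

\subsection{The scheme}

\begin{proof}[Proof of Theorem \ref{thm.pde}]
Let $\eta\in(0,\frac14)$. It suffices to find $\mu$ with $[\{r_\mu>\eta\}]\le C\eta$. Take $K$ from Lemma \ref{lem.wang}, then $\theta,\delta,\ell_0$ from Lemma \ref{lem.step}, and then $\sL$ from Lemma \ref{lem.scales}. Put $\ell_*=\min\sL$, and choose a power of two $\tau$ such that
\begin{align}\label{tau}
\tau\le\theta\ell_*^2,\qquad C_0\tau^{\gamma/2}\le\delta\ell_*^2 .
\end{align}
Each number $\theta\ell^2$ with $\ell\in\sL$ is then a multiple of $\tau$. Fix any $\alpha^0\in A$.

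We define $\mu$ by going through the times $t_0=T,T-\tau,T-2\tau,\dots$. When we reach $t_0$, the feedback is already defined on $(t_0,T)\times\R^d$, so $u_\mu(t_0,\cdot)$ is known. Call a unit cube $Q$ free if $\mu$ has not yet been defined on $Q$ for times just below $t_0$. For each free cube we apply the first of the following rules which is applicable.

\smallskip
\emph{Last step.} If $t_0\le\eta$, set $\mu=\alpha^0$ on $(0,t_0)\times Q$.

\smallskip
\emph{Active step.} Suppose that some $\phi\in\sK_Q$ satisfies $|u_\mu(t_0,\cdot)-\phi|\le\delta\ell_*^2$ on $\R^d$. Lemma \ref{lem.scales} provides a length $\ell\in\sL$ and a family of subcubes $q$. For each of these, pick $x_q\in q\cap G_K(\phi)$ and a polynomial $P_q$ as in \eqref{flat}. By \ref{hyp.nash} there is $\alpha^q\in A$ with $r(t_0,x_q,DP_q(x_q),D^2P_q,\alpha^q)=0$. Let $\zeta_q$ be a $[0,1]$-valued function with Lipschitz constant $2/(\eta\ell)$, equal to $1$ on $(1-\eta)q$ and to $0$ outside $q$. Set
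\[
\mu(t,x)=\alpha^0+\sum_q\zeta_q(x)(\alpha^q-\alpha^0)\qquad\text{on }(t_0-\theta\ell^2,t_0)\times Q .
\]

\emph{Idle step.} Otherwise, set $\mu=\alpha^0$ on $(t_0-\tau,t_0)\times Q$.

\smallskip
The procedure ends after finitely many rounds. The map $\mu$ takes values in $A$ by convexity. It is constant in $t$ between consecutive grid times, equals $\alpha^0$ on the boundaries of the unit cubes, and has Lipschitz constant at most $C/(\eta\ell_*)$ in $x$. So it is a feedback.

Fix a unit cube $Q$. We claim that its idle steps have total duration at most $\eta$. Let $t$ belong to an idle step which begins at $t_0$. By Lemma \ref{lem.holder} and \eqref{tau}, $|u_\mu(t_0,\cdot)-u_\mu(t,\cdot)|\le\delta\ell_*^2$. Since the step was not active, $u_\mu(t,\cdot)\notin\sK_Q$. In view of Lemma \ref{lem.holder}, this means that $|Q\setminus G_K(u_\mu(t,\cdot))|>\eta$. Lemma \ref{lem.wang} holds for every feedback, in particular for the one just constructed, and the claim follows.

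In an active step, the selected cubes fill all but a fraction $3\eta$ of $Q$. Lemma \ref{lem.step} applies to each of them, and gives $r_\mu\le\eta$ on all but a fraction $(2d+1)\eta$ of the corresponding cylinder. Adding the contributions of the last, idle and active steps, we find
\[
|\{r_\mu>\eta\}\cap([0,T]\times Q)|\le2\eta+(2d+4)T\eta .\qedhere
\]
\end{proof}

\begin{remark}
Only \eqref{rlip} and \ref{hyp.nash} were used about $r$. One may therefore replace $r$ by $|\alpha-\hat\alpha(t,x,p,M)|$, for any Lipschitz map $\hat\alpha$ with values in $A$. This gives approximate solutions, in the same sense, of non-degenerate diagonal systems whose coefficients depend in an arbitrary Lipschitz way on $(t,x,Du,D^2u)$.
\end{remark}

\subsection{The example}

\begin{proof}[Proof of Proposition \ref{prop.example}]
The unique maximizer of $h^i$ in $\alpha_i$ is the projection of $M^i$ onto $[-1,1]$. Let $x_0$ be the largest point of the support of $g^1$, and let $u$ be a solution as in the statement. On a rectangle $(t_1,T]\times I$ around $(T,x_0)$ we have $|D^2u^i|<1$, and hence $\mu_i=D^2u^i$. For $\alpha=(M^1,M^2)$ we compute
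\[
h^1-h^2=(3+M^1+M^2)(M^1-M^2)-(M^1)^2+(M^2)^2-4(M^1-M^2)=-(M^1-M^2).
\]
So $w=u^1-u^2$ solves the forward heat equation $\partial_tw=D^2w$ on $(t_1,T]\times I$. Then $g^1=w(T,\cdot)$ is real analytic near $x_0$, which is false.

Consequently $r_\mu\not\equiv0$ for every feedback $\mu$. Thus there are a player $i$, an action $\beta\in A_i$ and an open set on which replacing $\mu_i$ by $\beta$ strictly increases $h^i(t,x,Du^i_\mu,D^2u^i_\mu,\cdot)$. Let $\zeta\not\equiv0$ be a smooth $[0,1]$-valued function supported in that set, and let player $i$ use $\mu_i+\zeta(\beta-\mu_i)$. By concavity this strictly increases $h^i$ on $\{\zeta>0\}$, and it changes nothing elsewhere. By It\^o's formula, the deviation is strictly profitable from any point of $\{\zeta>0\}$.
\end{proof}

\section{Proofs of the existence results}\label{sec.game}

\subsection{Subgame perfect equilibria}

\begin{proof}[Proof of Theorem \ref{thm.spe}]
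Let $0<\eta\le\rho\le1$, to be chosen later. Take $\mu$ from Theorem \ref{thm.pde}, and put $u=u_\mu$ and $E=\{r_\mu>\eta\}$, so that $[E]\le\eta$. On each slab $r_\mu$ is uniformly continuous. We can therefore choose $\chi$, Lipschitz on each slab, such that
\begin{align}\label{chi}
0\le\chi\le1_E,\qquad \chi=1\text{ on }\{r_\mu\ge2\eta\}.
\end{align}
Fix a position $(t,x,\hat x)$ with $|x-\hat x|<\rho$, a player $i$ and a deviation $\beta$. Write $\mu_s=\mu(s,\hX_s)$, $\chi_s=\chi(s,\hX_s)$ and $\alpha_s=(\beta_s,\mu_{-i}(s,\hX_s))$. Between resets,
\[
d\hX_s=\hat b_s\,ds+\hat\sigma_s\,dB_s,\qquad\hat\sigma_s=\hat\sigma(s,\hX_s,\alpha_s),\quad\hat b_s=\hat\sigma_s\,(\sigma^{-1}b)(s,X_s,\alpha_s).
\]
These coefficients are bounded and $\hat\sigma_s\ge c_\sigma I$. The square root is Lipschitz on uniformly positive matrices, so
\begin{align}\label{close}
|\hat\sigma_s-\sigma(s,X_s,\alpha_s)|+|\hat b_s-b(s,X_s,\alpha_s)|\le C\big(|\hX_s-X_s|+\chi_s\big).
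\end{align}
Here and below, the constants are independent of $\eta,\rho,\mu,\chi,\beta$ and the position.

\smallskip
\emph{Step 1: resets are rare.} Let $\tau_0=t$, let $\tau_1<\tau_2<\dots<\tau_N$ be the reset times in $(t,T]$, and put $\tau_k=T$ for $k>N$. Apply Lemma \ref{lem.krylov} to $\hX$ on $[\tau_k,\tau_{k+1})$, continued afterwards with the increments of $B$. This gives
\begin{align}\label{occ}
\bE\Big[\int_{\tau_k}^{\tau_{k+1}}\chi_s\,ds\,\Big|\,\sF_{\tau_k}\Big]\le C\eta^{1/(d+1)}1_{\{N\ge k\}},\qquad k\ge0 .
\end{align}
For $k\ge1$ we have $\hX_{\tau_k}=X_{\tau_k}$ on $\{N\ge k\}$. On this event, \eqref{close}, \eqref{occ} and the inequalities of Doob and Gronwall give
\[
\bE\Big[\sup_{\tau_k\le s<\tau_{k+1}}|\hX_s-X_s|^2\,\Big|\,\sF_{\tau_k}\Big]\le C_1\eta^{1/(d+1)} .
\]
Given $\rho$, we now choose $\eta$ so that $C_1\eta^{1/(d+1)}\le\rho^2/2$. By Chebyshev's inequality, $\bP[N\ge k+1]\le\frac12\bP[N\ge k]$ for $k\ge1$. Summing over $k$, and using \eqref{occ} again, we obtain
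\begin{align}\label{resets}
\bE[N]\le2,\qquad\bE\int_t^T\chi_s\,ds\le C\rho^2 .
\end{align}

\smallskip
\emph{Step 2: the payoff function along the guide.} Put $Y_s=u^i(s,\hX_s)$ and $Z_s=Du^i(s,\hX_s)$, and let
\[
\Delta_s=h^i\big(s,\hX_s,Z_s,D^2u^i(s,\hX_s),\alpha_s\big)-h^i\big(s,\hX_s,Z_s,D^2u^i(s,\hX_s),\mu_s\big).
\]
Only player $i$ deviates, so $\Delta_s\le r_\mu(s,\hX_s)$. By \eqref{chi},
\begin{align}\label{gain}
(1-\chi_s)\Delta_s\le2\eta .
\end{align}
The guide was defined so that $\frac12\hat\sigma_s^2=(1-\chi_s)a(s,\hX_s,\alpha_s)+\chi_sa(s,\hX_s,\mu_s)$. Hence It\^o's formula and \eqref{linear} give, between resets,
\begin{align}\label{ito}
dY_s=\big((1-\chi_s)\Delta_s+e_s-f^i(s,X_s,\alpha_s)\big)\,ds+Z_s\cdot\hat\sigma_s\,dB_s,
\end{align}
where
\begin{align*}
e_s={}&\big(\hat b_s-(1-\chi_s)b(s,\hX_s,\alpha_s)-\chi_sb(s,\hX_s,\mu_s)\big)\cdot Z_s\\
&+f^i(s,X_s,\alpha_s)-(1-\chi_s)f^i(s,\hX_s,\alpha_s)-\chi_sf^i(s,\hX_s,\mu_s).
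\end{align*}
The point is that $e$ contains no second derivatives of $u$. By \eqref{close} and $|\hX-X|\le\rho$,
\begin{align}\label{error}
|e_s|\le C(\rho+\chi_s)(1+|Z_s|).
\end{align}
By Lemma \ref{lem.holder}, $|Y|\le C_0$, and at each reset $Y$ jumps by at most $C_0\rho^\gamma$. For fixed $\mu$ the process $Z$ is bounded, so the stochastic integrals in what follows are martingales.

\smallskip
\emph{Step 3: an energy estimate.} By \eqref{gain} and \eqref{error}, the drift in \eqref{ito} is bounded from above by $C(1+|Z_s|)$. Since $0\le C_0-Y\le2C_0$, It\^o's formula for $(C_0-Y)^2$ yields
\[
c_\sigma^2\,\bE\int_t^T|Z_s|^2ds\le4C_0^2(1+\bE[N])+C\,\bE\int_t^T(1+|Z_s|)\,ds .
\]
Thus $\bE\int_t^T|Z_s|^2ds\le C$. Together with \eqref{resets}, \eqref{error} and the Cauchy--Schwarz inequality, this gives $\bE\int_t^T|e_s|\,ds\le C\rho$.

\smallskip
\emph{Step 4: conclusion.} Integrate \eqref{ito}, add the jumps, and use $|Y_T-g^i(X_T)|\le C\rho$. The result is
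\[
\Big|J^i(t,x,\hat x;\beta)-u^i(t,\hat x)-\bE\int_t^T(1-\chi_s)\Delta_s\,ds\Big|\le C\rho^\gamma .
\]
If player $i$ follows the profile then $\Delta=0$, so $J^i(t,x,\hat x)\ge u^i(t,\hat x)-C\rho^\gamma$. For an arbitrary deviation, \eqref{gain} now gives
\[
J^i(t,x,\hat x;\beta)\le J^i(t,x,\hat x)+2T\eta+C\rho^\gamma .
\]
Since $\eta\le\rho$, the first assertion follows by taking $\rho$ small.

\smallskip
\emph{Step 5: observation of the state.} Assume \ref{hyp.obs}. Then $a(s,y,\alpha)$ is a function of $(s,y,x,a(s,x,\alpha))$. This function is Lipschitz in $y$, and it is continuous because $A$ is compact. Moreover $a(s,X_s,\alpha_s)=\frac12\,d\langle X\rangle_s/ds$ for almost every $s$. Therefore \eqref{guide} takes the form
\[
d\hX_s=\Phi\Big(s,\hX_s,X_s,\frac{d\langle X\rangle_s}{ds}\Big)\,dX_s,
\]
where $\Phi$ is a bounded Borel function which is Lipschitz in its second argument and does not depend on the controls. The density of $\langle X\rangle$ has a version which is progressively measurable for the augmented filtration of $X$. By Picard iteration between resets, $\hX$ is adapted to this filtration.
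\end{proof}

\subsection{Markov perfect equilibria}

The following estimate is obtained by the classical perturbation argument behind Cordes-type conditions.

\begin{lemma}\label{lem.cordes}
Assume \ref{hyp.cordes}. There are $q\in(1,2)$ and $C$ with the following property. Let $Lw=\tr(\tilde aD^2w)+\tilde b\cdot Dw$, where $(\tilde a,\tilde b)$ is measurable and $(\tilde a,\tilde b)(t,x)$ lies in the convex hull of $(a,b)(t,x,A)$. If $w,\partial_tw,Dw,D^2w$ are bounded and $w(T,\cdot)=0$, then
\[
\|w\|_{(s)}+\|Dw\|_{(s)}+\|D^2w\|_{(s)}\le C\|\partial_tw+Lw\|_{(s)},\qquad s\in\{q,2\}.
\]
\end{lemma}

\begin{proof}
Fix a point $(t_0,x_0)$, take $a_0$ and $\Lambda$ from \ref{hyp.cordes}, and let $\lambda>0$. For $v$ with compact support in $x$ and $v(T,\cdot)=0$, put $F=\partial_tv+\tr(a_0D^2v)-\lambda v$. The parabolic Calder\'on--Zygmund estimate \cite[Chapter 5]{KrySob} states that, in $L^s((0,T)\times\R^d)$ with $1<s<\infty$,
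\begin{align}\label{cz}
\lambda\|v\|_s+\lambda^{1/2}\|Dv\|_s+\|D^2v\|_s\le C_s\|F\|_s .
\end{align}
The Fourier multiplier of the map $F\mapsto\Lambda D^2v$ has modulus at most $|\Lambda(\xi\otimes\xi)|/(\xi\cdot a_0\xi)\le\kappa$. So this map has norm at most $\kappa$ on $L^2$, and by \eqref{cz} it is bounded on $L^{3/2}$. By the Riesz--Thorin theorem its norm on $L^q$ is at most $(1+\kappa)/2$, for some $q<2$ independent of $(t_0,x_0)$ and $\lambda$.

Within distance $R$ of $(t_0,x_0)$ we have $|\tr((\tilde a-a_0)D^2v)|\le|\Lambda D^2v|+CR|D^2v|$. Hence, for $s\in\{q,2\}$, for $R$ small and for $v$ supported within this distance, \eqref{cz} remains true with $\tilde a$ in place of $a_0$ and a larger constant. A partition of unity removes the condition on the support. The resulting commutators and the term $\tilde b\cdot Dv$ are absorbed by fixing $\lambda$ large. In the same way we may apply the estimate to $v=e^{\lambda t}\omega_yw$, where $\omega_y(x)=\exp(-\sqrt{1+|x-y|^2})$, since $|D\omega_y|+|D^2\omega_y|\le C\omega_y$. Finally, the norm $\sup_y\|\omega_y\,\cdot\,\|_s$ is equivalent to $\|\cdot\|_{(s)}$.
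\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.mpe}]
Let $\eta\in(0,1)$, take $\mu$ from Theorem \ref{thm.pde}, and put $u=u_\mu$. Lemma \ref{lem.cordes} with $s=2$, applied to each $u^i-g^i$, shows that $\|Du\|_{(2)}+\|D^2u\|_{(2)}\le C$. Hence $\|r_\mu\|_{(2)}\le C$, and by H\"older's inequality
\begin{align}\label{rsmall}
\|r_\mu\|_{(q)}\le C\eta+C\eta^{\frac1q-\frac12}.
\end{align}

Fix $i$, and consider the best-response equation
\[
\partial_tV+\max_{\beta\in A_i}h^i\big(t,x,DV,D^2V,(\beta,\mu_{-i}(t,x))\big)=0,\qquad V(T,\cdot)=g^i .
\]
On each slab this is a uniformly parabolic Bellman equation with bounded Lipschitz coefficients. By the Evans--Krylov theory (see \cite[Chapter XIV]{Lie} and \cite{Wang2}), it has a continuous solution which belongs to $C^{2,\gamma'}$ on each slab, for some $\gamma'>0$. By It\^o's formula, no deviation of player $i$ from $(t,x)$ yields more than $V(t,x)$. It remains to show that $w=V-u^i$ is uniformly small.

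Let $L^0$ be the operator with coefficients $(a,b)(t,x,\mu)$. Let $L^1$ be the operator with coefficients $(a,b)(t,x,(\beta^*,\mu_{-i}))$, where $\beta^*(t,x)$ is a measurable maximizer in the equation for $V$. Subtracting \eqref{linear} from that equation, we find
\[
\partial_tw+L^0w\le0,\qquad\partial_tw+L^1w\ge-r_\mu .
\]
So a pointwise convex combination $L$ of $L^0$ and $L^1$, with measurable weights, satisfies $|\partial_tw+Lw|\le r_\mu$. By Lemma \ref{lem.cordes} and \eqref{rsmall}, $\|w\|_{(q)}\to0$ as $\eta\to0$. On the other hand, $\|w\|_{C^{0,\gamma}}\le2C_0$ by Lemma \ref{lem.holder}. Hence $\sup|w|\to0$, and $\mu$ is a Markov perfect $\eps$-equilibrium once $\eta$ is small enough.
\end{proof}

\begin{thebibliography}{Wan92b}

\bibitem[Ave19]{Ave} Y.~Averboukh, \emph{Approximate public-signal correlated equilibria for nonzero-sum differential games}, SIAM J. Control Optim. \textbf{57} (2019), 743--772.

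\bibitem[BCR04]{BCR} R.~Buckdahn, P.~Cardaliaguet, and C.~Rainer, \emph{Nash equilibrium payoffs for nonzero-sum stochastic differential games}, SIAM J. Control Optim. \textbf{43} (2004), 624--642.

\bibitem[BF02]{BF} A.~Bensoussan and J.~Frehse, \emph{Smooth solutions of systems of quasilinear parabolic equations}, ESAIM Control Optim. Calc. Var. \textbf{8} (2002), 169--193.

\bibitem[BG92]{BG} V.~S. Borkar and M.~K. Ghosh, \emph{Stochastic differential games: occupation measure based approach}, J. Optim. Theory Appl. \textbf{73} (1992), 359--385.

\bibitem[BS04]{BS} A.~Bressan and W.~Shen, \emph{Semi-cooperative strategies for differential games}, Internat. J. Game Theory \textbf{32} (2004), 561--593.

\bibitem[CS08]{CS} L.~A. Caffarelli and P.~E. Souganidis, \emph{A rate of convergence for monotone finite difference approximations to fully nonlinear, uniformly elliptic PDEs}, Comm. Pure Appl. Math. \textbf{61} (2008), 1--17.

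\bibitem[Dan15]{Dan} J.-P. Daniel, \emph{Quadratic expansions and partial regularity for fully nonlinear uniformly parabolic equations}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 183--216.

\bibitem[Del03]{Del} F.~Delarue, \emph{Estimates of the solutions of a system of quasi-linear PDEs. A probabilistic scheme}, S\'eminaire de Probabilit\'es XXXVII, Lecture Notes in Math., vol. 1832, Springer, 2003, pp.~290--332.

\bibitem[Fri72]{Fri} A.~Friedman, \emph{Stochastic differential games}, J. Differential Equations \textbf{11} (1972), 79--108.

\bibitem[FRZ22]{FRZ} Z.~Feinstein, B.~Rudloff, and J.~Zhang, \emph{Dynamic set values for nonzero-sum games with multiple equilibriums}, Math. Oper. Res. \textbf{47} (2022), 616--642.

\bibitem[FS89]{FS} W.~H. Fleming and P.~E. Souganidis, \emph{On the existence of value functions of two-player, zero-sum stochastic differential games}, Indiana Univ. Math. J. \textbf{38} (1989), 293--314.

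\bibitem[Hub23]{Hub} E.~Hubert, \emph{Continuous-time incentives in hierarchies}, Finance Stoch. \textbf{27} (2023), 605--661.

\bibitem[Jac24]{Jac} J.~Jackson, \emph{On quasilinear parabolic systems and FBSDEs of quadratic growth}, Ann. Appl. Probab. \textbf{34} (2024).

\bibitem[Kry80]{Kry} N.~V. Krylov, \emph{Controlled diffusion processes}, Springer, 1980.

\bibitem[Kry08]{KrySob} N.~V. Krylov, \emph{Lectures on elliptic and parabolic equations in Sobolev spaces}, American Mathematical Society, 2008.

\bibitem[KS80]{KS} N.~V. Krylov and M.~V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980), 161--175.

\bibitem[KS88]{KrS} N.~N. Krasovskii and A.~I. Subbotin, \emph{Game-theoretical control problems}, Springer, 1988.

\bibitem[Lie96]{Lie} G.~M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

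\bibitem[Lin86]{Lin} F.-H. Lin, \emph{Second derivative $L^p$-estimates for elliptic equations of nondivergent type}, Proc. Amer. Math. Soc. \textbf{96} (1986), 447--451.

\bibitem[Nad97]{Nad} N.~Nadirashvili, \emph{Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{24} (1997), 537--549.

\bibitem[Wan92a]{Wang} L.~Wang, \emph{On the regularity theory of fully nonlinear parabolic equations: I}, Comm. Pure Appl. Math. \textbf{45} (1992), 27--76.

\bibitem[Wan92b]{Wang2} L.~Wang, \emph{On the regularity theory of fully nonlinear parabolic equations: II}, Comm. Pure Appl. Math. \textbf{45} (1992), 141--178.

\bibitem[X\v Z18]{XZ} H.~Xing and G.~\v Zitkovi\'c, \emph{A class of globally solvable Markovian quadratic BSDE systems and applications}, Ann. Probab. \textbf{46} (2018), 491--550.

\end{thebibliography}

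\end{document}
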